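\documentclass[twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{Local EVA: single-circuit energy estimation with an optimal trade-off between depth and shot noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The EVA algorithm estimates the expectation value of a Hamiltonian with one circuit, in which a single ancilla controls the exponential of the whole Hamiltonian. We replace that ancilla by independent local clocks whose readings are added classically. For any finite-range Hamiltonian $H$ on $n$ sites in $d$ dimensions, and any input state, this gives an exactly unbiased estimator of range $O(L)$ and variance at most $\Var(H)+O(n/L^{d+2})$. With bias $\epsilon$, the same variance is reached in nearest-neighbour depth $L\polylog(n/\epsilon)$. Measurements on patches of size $L$ have a worst-case excess of order at least $n/L$. We also prove that $n/L^{d+2}$ is optimal among all estimators that add up local readings. In particular, one shot of depth $\tilde O(n^{1/3})$ gives the energy of any eigenstate of a spin chain to constant precision.
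\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Variational algorithms such as VQE~\cite{vqe} spend much of their time estimating the energy of a prepared state. Splitting $H$ into Pauli operators keeps the circuits short, but it requires several circuits and adds shot noise. Alonso-Linaje and Atchade-Adelomou~\cite{eva} proposed a single circuit instead. Their algorithm, EVA, obtains $k\,\mathrm{Im}\langle e^{iH/k}\rangle$ from a Hadamard test. Its bias is at most $\|H\|^3/(6k^2)$ and its variance is about $k^2$, which leads to $O(\|H\|^3/\epsilon^3)$ shots for error $\epsilon$. They treat diagonal Hamiltonians and leave non-commuting terms for future work.

An estimator that uses one copy and is unbiased on all states has variance at least $\Var(H)$. We call the difference its \emph{excess variance}. The excess is the whole shot noise on an eigenstate, the kind of state that a variational algorithm tries to prepare. A diagonal Hamiltonian can be measured with no excess in the computational basis, so the difficulty lies in the non-commuting case.

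Here we determine how small the excess can be for lattice Hamiltonians when the estimate is a sum of readings of range $L$. The worst-case answer is $\Theta(n/L^{d+2})$, and a single fixed circuit attains it.

Section~\ref{sec:context} reviews earlier work. Section~\ref{sec:procedure} sets up the problem and the identity behind the method, and Section~\ref{sec:impl} turns it into a circuit. Sections~\ref{sec:error} and~\ref{sec:depth} bound the error and the depth. Section~\ref{sec:results} states the upper and lower bounds and compares them with other methods. Sections~\ref{sec:disc} and~\ref{sec:concl} cover limitations and open questions. The longer proofs are in the appendices.

\section{Work Context}\label{sec:context}

The short-time Hadamard test was also studied by Roggero and Baroni~\cite{roggero}, and single-qubit read-out was optimized by Polla, Anselmetti and O'Brien~\cite{polla}. Pauli grouping~\cite{vert}, its overlapped versions~\cite{rowland} and local classical shadows~\cite{shadows} need no time evolution. On a lattice their excess is in general proportional to $n$.

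The closest work on lattices measures whole patches in their eigenbases~\cite{sawaya,eckstein}. For non-degenerate eigenstates of translation-invariant models, Eckstein \emph{et al.}~\cite{eckstein} guarantee a gain over Pauli grouping that is linear in the side of the patch. The gain can be larger in particular states. The remaining noise comes from the terms that the patches cut.

Phase estimation cuts no terms, but its control must reach every site, for example through a cat state~\cite{clinton}. With unitary gates on a grid this takes depth $\Omega(n^{1/d})$. Schiffer \emph{et al.}~\cite{schiffer} avoid global control by accumulating the phase of a Loschmidt echo over many locally controlled circuits, at the cost of more samples.

We borrow several tools. The echo $e^{-itG}e^{itG'}$ encodes the work of a quench between $G'$ and $G$~\cite{work}, and Roncaglia, Cerisola and Paz~\cite{roncaglia} measure work by phase estimation. The echo of a local quench is almost local, a fact used for Hamiltonian simulation by Osborne~\cite{osborne} and by Haah, Hastings, Kothari and Low~\cite{hhkl}. Our clocks use the standard sine state~\cite{buzek}, and we quantify errors with Ozawa's noise operator~\cite{ozawa}. To our knowledge, the addition of local work readings in one shot, the resulting variance and the matching lower bound are new.

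\section{The Procedure}\label{sec:procedure}

Place one qubit on each of the $n=\ell^d$ sites of $\{1,\dots,\ell\}^d$. Distances are in the maximum norm, and $A^{+s}$ is the set of sites within distance $s$ of $A$. Let
\begin{equation}\label{eq:H}
H=\sum_u h_u,\qquad \|h_u\|\le1,
\end{equation}
with $h_u$ Hermitian and supported on $\{u\}^{+r}$. All constants depend only on $d$ and $r$.

A \emph{scheme} attaches ancillas in the state $\ket0$ to the sites, applies a unitary circuit, measures in the computational basis, and outputs a sum of real functions of the outcomes. In the Heisenberg picture the output is
\[
X=\sum_u X_u,\qquad [X_u,X_w]=0 .
\]
The scheme has \emph{range} $R$ if each $X_u$ acts only on the qubits at $\{u\}^{+R}$. For example, a nearest-neighbour circuit of depth $D$ has range at most $2D$ if each summand uses only the outcomes within distance $D$ of its site.

Let $J$ be the isometry that appends the ancillas, and put $K=X-H$. For an input $\rho$ with $E=\tr\rho H$, the bias is $\tr(\rho J^\dagger KJ)$, and
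\begin{align}
\mathbb E(X-E)^2={}&\Var_\rho(H)+\tr(\rho J^\dagger K^2J)\nonumber\\
&+2\,\mathrm{Re}\tr[\rho(H-E)J^\dagger KJ].\label{eq:mse}
\end{align}
The last term is at most $2n\|J^\dagger KJ\|$ in modulus. Our task is therefore to make $\|J^\dagger KJ\|$ and $\|KJ\|$ small.

Cut the lattice into blocks $B_1,\dots,B_m$, and define
\[
H_j=\sum_{u\in B_j}h_u,\qquad G_j=H_1+\dots+H_j,\qquad G_0=0 .
\]
Give each block its own time $t_j$ and consider
\[
U(t_1,\dots,t_m)=\prod_{j=1}^{m}e^{-it_jG_{j-1}}e^{it_jG_j},
\]
with $j$ increasing from left to right. Adjacent exponentials combine into $e^{i(t_j-t_{j+1})G_j}$, and the last one is $e^{it_mH}$. Shifting all times by $s$ thus multiplies $U$ on the right by $e^{isH}$. Hence, at \emph{any} times,
\begin{equation}\label{eq:fund}
H=-iU^\dagger\sum_{j=1}^m\frac{\partial U}{\partial t_j}.
\end{equation}

EVA measures one time derivative at $t=0$. Equation~\eqref{eq:fund} lets us add $m$ derivatives, measured by clocks that need not agree with each other. Physically, we switch off the Hamiltonian block by block and add up the energy removed at each step. No term is cut, and each step is almost local.

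\section{Implementation}\label{sec:impl}

Fix an integer $L\le\ell$. Divide each axis into intervals of between $L$ and $2L$ sites, and take their products as blocks. Then $m\le n/L^d$. Set $A_j=B_j^{+L/2}$.

Write $G_{j-1}=F_j+D_j$, where $F_j$ collects the terms $h_u$ of $G_{j-1}$ with $\{u\}^{+r}\subseteq A_j$. For $L\ge4r$, the truncated echo
\[
V_j(t)=e^{-itF_j}e^{it(F_j+H_j)}
\]
acts only on $A_j$.

We use the Lieb--Robinson bound~\cite{lr} in the following form. There are constants $C,\mu,v>0$ such that, for every partial sum $F$ of~\eqref{eq:H},
\begin{equation}\label{eq:LR}
\|[h_u,e^{-isF}h_we^{isF}]\|\le Ce^{\mu(v|s|-|u-w|)} .
\end{equation}

Set $T=L/(4v)$. Each block has a clock of $b$ qubits. With $M=2^b$ and $k=M/T$, its circuit $W_j$ has three steps.
\begin{enumerate}
\item Prepare the clock in the state
\[
\ket\chi=\sqrt{2/M}\,\sum_{a=0}^{M-1}\sin(\pi a/M)\ket a .
\]
\item Apply $\sum_a\ket a\bra a\otimes V_j(a/k)$.
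\item Apply the inverse Fourier transform to the clock.
\end{enumerate}
The full circuit is $W=W_1\cdots W_m$, so $W_m$ acts first. If clock $j$ is found in $\ket{y_j}$, its reading is
\[
x_j=k\sin(2\pi y_j/M),
\]
and the output is $\sum_jx_j$. We also write $x_j$ for the corresponding diagonal operator.

\section{Error calculation}\label{sec:error}

The reading of block $j$ plus the energy that remains should equal the energy present before the step. The failure of this balance is
\[
K_j=W_j^\dagger(x_j+G_{j-1})W_j-G_j .
\]
Terms that do not meet $A_j$ cancel, so $K_j$ is supported on $A_j^{+2r}$. Each block uses its own ancillas. Let $J_j$ append those of block $j$.

\begin{lemma}\label{lem:block}
There is a constant $C_0$ with the following property. If $0<\eta\le1/2$ and $L\ge C_0\log(1/\eta)$, then $W_j$ can be implemented approximately by a nearest-neighbour circuit inside $A_j$, with $O(1)$ ancillas per site and depth $L\polylog(L/\eta)$, for which
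\[
\|K_jJ_j\|\le\kappa:=\frac\pi T+\eta,\qquad \|J_j^\dagger K_jJ_j\|\le\eta .
\]
\end{lemma}

The proof is in Appendices~\ref{app:exp} and~\ref{app:err}. From now on $W_j$ denotes this circuit. Note that the noise $\kappa$ decreases with the size of the block.

Put $W_{>j}=W_{j+1}\cdots W_m$ and $\hat K_j=W_{>j}^\dagger K_jW_{>j}$. Since $x_j$ commutes with $W_i$ for $i<j$,
\[
\hat K_j=W^\dagger x_jW+W_{>j-1}^\dagger G_{j-1}W_{>j-1}-W_{>j}^\dagger G_jW_{>j}.
\]
The last two terms telescope, and we obtain the exact identity
\begin{equation}\label{eq:tele}
K=X-H=\sum_j\hat K_j .
\end{equation}
Since $W_{>j}$ does not touch the ancillas of block $j$, Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:hat}
\|\hat K_jJ\|\le\kappa,\qquad\|J^\dagger\hat K_jJ\|\le\eta .
\end{equation}

The errors of different blocks are almost orthogonal. Let $P_i$ project the ancillas of block $i$ onto $\ket0$. For $i<j$, it commutes with $\hat K_j$ and with $W_{>i}$. Therefore
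\[
\|J^\dagger\hat K_i\hat K_jJ\|=\|J^\dagger(P_i\hat K_iP_i)\hat K_jJ\|\le\eta\kappa .
\]
Summing over blocks, and over pairs of blocks,
\begin{equation}\label{eq:global}
\|J^\dagger KJ\|\le m\eta,\qquad\|KJ\|^2\le m\kappa^2+m^2\eta\kappa .
\end{equation}
These are operator bounds, so they hold however entangled the input is.

\section{Depth reduction}\label{sec:depth}

Applied one after another, the $W_j$ would form a long circuit. However, the numbering of the blocks is ours to choose. Colour each block by the parities of its $d$ interval indices, and number the blocks colour by colour.

Two blocks of one colour are more than $L$ apart, so their regions $A_j$ are disjoint and their circuits run in parallel. Thus $W$ consists of at most $2^d$ stages. Its depth is $L\polylog(L/\eta)$, and it uses $O(1)$ ancillas per site.

Each $A_j$ has diameter less than $3L$. Conjugation by one stage therefore enlarges a support by at most $3L$. It follows that $W^\dagger x_jW$ and $\hat K_j$ are supported on
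\begin{equation}\label{eq:S}
S_j=B_j^{+\lambda L},\qquad\lambda=1+3\cdot2^d .
\end{equation}
The scheme has range $O(L)$, and each $S_j$ meets $O(1)$ others.

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:upper}
There are constants $C$ and $L_0$ such that the following holds for every $H$ as in~\eqref{eq:H} and every $L_0\le L\le\ell$. There is a scheme of range at most $CL$, with one fixed circuit and $O(1)$ ancillas per site, whose output satisfies
\begin{equation}\label{eq:main}
\Var_\rho(X)\le\Var_\rho(H)+C\frac{n}{L^{d+2}}
\end{equation}
for every state $\rho$. It can be chosen in either of two ways.

(a) If $0<\epsilon\le1/2$ and $L\ge C\log(n/\epsilon)$, it can have bias at most $\epsilon$ and nearest-neighbour depth $L\polylog(n/\epsilon)$.

(b) It can be exactly unbiased, with a depth that depends on $L$ but not on $n$.
\end{theorem}

\begin{proof}
For (a), take $\eta=\epsilon/n^3$ in Lemma~\ref{lem:block}. By~\eqref{eq:global} the bias is at most $\epsilon$. By~\eqref{eq:mse} and~\eqref{eq:global},
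\[
\mathbb E(X-E)^2\le\Var_\rho(H)+\frac{\pi^2m}{T^2}+O(nm\eta).
\]
Both error terms are $O(m/L^2)$, because $n\eta\le n^{-2}\le L^{-2}$. Now use $m\le n/L^d$. The range and depth were bounded in Section~\ref{sec:depth}. Part (b) is proved in Appendix~\ref{app:bias}.
\end{proof}

By Chebyshev's inequality, $O(1+[\Var_\rho(H)+n/L^{d+2}]/\epsilon^2)$ shots suffice for error $O(\epsilon)$ with constant confidence.

The exponent $d+2$ cannot be improved. Consider the XY model
\[
H_{XY}=\frac1{2d}\sum_{\langle uw\rangle}(\sigma^x_u\sigma^x_w+\sigma^y_u\sigma^y_w),
\]
which has the form~\eqref{eq:H} with $r=1$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for $H=H_{XY}$ and every integer $1\le R\le\ell/145$, with no limit on gates or ancillas.

(a) For every scheme of range $R$, some eigenstate of $H$, of energy $E$, has $\mathbb E(X-E)^2\ge cn/R^{d+2}$.

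(b) Run any $N$ schemes of range $R$ on independent copies, and suppose that their average output $\bar X$ has bias at most $\epsilon$ on all states. Then a product state $\rho$, depending only on the lattice and $R$, satisfies
\[
N\Var(\bar X)\ge\Var_\rho(H)+c\frac n{R^{d+2}}-2n\epsilon .
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Together, the theorems show that the best worst-case excess of an unbiased scheme of range $R$ is
\[
\Theta(n/R^{d+2})
\]
for all $R$ between a constant and $\ell/145$. By part (b), using many different circuits does not improve this order.

\emph{Comparison with patch measurements.} Suppose that each shot measures a sum $O$ of operators on disjoint patches of diameter less than $L\le\ell/2$. The patches may change between shots, and $O$ averages to $H_{XY}$ over the shots. In the maximally mixed state, the variance of $O$ is the sum of the squares of its non-identity Pauli coefficients.

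If a bond is cut in a fraction $q$ of the shots, its coefficients vanish in those shots. By Cauchy--Schwarz, their mean square then exceeds its value in $H_{XY}$ by a factor of at least $1/(1-q)\ge1+q$. Every line of $\ell$ sites has at least $\ell/L-1$ cut bonds in each shot. The excess is therefore $\Omega(n/L)$ for every such choice of patches and weights. Theorem~\ref{thm:upper} improves the worst case by a factor of order $L^{d+1}$.

\emph{Comparison with phase estimation.} Take $L=\lceil n^{1/(d+2)}\rceil$ and constant $\epsilon$, with $n$ large. One shot then returns the energy of any eigenstate with mean squared error $O(1)$, in depth
\[
n^{1/(d+2)}\polylog n .
\]
This is $\tilde O(n^{1/3})$ on a chain and $\tilde O(n^{1/4})$ on a square lattice. A global control register needs depth $\Omega(n)$ and $\Omega(n^{1/2})$, respectively. By Theorem~\ref{thm:lower}(a), range $\Omega(n^{1/(d+2)})$ is necessary. Our depth is thus optimal up to the logarithmic factor among circuits whose summands read outcomes within a distance of the order of the depth.

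\section{Discussions}\label{sec:disc}

The exponent has a simple reading. There are $n/L^d$ clocks. Each can run for a time of order $L$ before the echo leaves its region, and so each adds a variance of order $1/L^2$. A single reading may fluctuate much more than this, but those fluctuations combine in the sum to give $\Var(H)$.

The results have limits. They are asymptotic statements about noiseless circuits, and we report no numerical tests. The depth in Theorem~\ref{thm:upper}(b) may be exponential in $L^d$, so part (a) is the efficient version. When $\Var_\rho(H)$ is itself of order $n$, no unbiased single-copy method gains more than a constant factor, and ours approaches that limit.

The lower bound concerns the worst case over states, and estimators that add local readings. This class includes qubit-wise Pauli grouping, local shadows and patch measurements. It excludes general non-local post-processing, long-range gates and long-range feed-forward of mid-circuit outcomes. With either of the last two, cat states are cheap and ordinary phase estimation avoids the depth $n^{1/d}$.

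\section{Conclusions and further work}\label{sec:concl}

One circuit suffices to estimate the energy of any finite-range lattice Hamiltonian with excess variance $O(n/L^{d+2})$ at range $O(L)$. No sum of local readings does better in the worst case.

Two questions remain open. The first is whether exact unbiasedness is possible in depth $L\polylog L$. The second is whether non-local post-processing can beat $n/L^{d+2}$ at depth $L$ with a bounded number of ancillas per site.

\appendix

\section{Construction of the exponentials}\label{app:exp}

We use Theorem~1 of Ref.~\cite{hhkl}. For a finite-range lattice Hamiltonian with bounded terms on $n'$ qubits, and $t\ge1$, the evolution for time $t$ can be approximated to spectral-norm error $\delta$ by geometrically local two-qubit gates in depth $O(t\polylog(n't/\delta))$. It uses $O(1)$ work qubits per site, which start in $\ket0$ and return to it within the same error. Shorter times follow by rescaling the terms.

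We will have $b=O(\log(L/\eta))=O(L)$. The clock therefore fits along a line in $B_j$, with $O(1)$ qubits per site.

To prepare $\ket\chi$, apply the Fourier transform to $(\ket1-\ket0)/\sqrt2$. The amplitudes become $i\sqrt{2/M}\,e^{i\pi a/M}\sin(\pi a/M)$, and one-qubit gates remove the factor $e^{i\pi a/M}$. Steps 1 and 3 of Section~\ref{sec:impl} thus take depth $\mathrm{poly}(b)$.

For step 2, each of the two exponentials in $V_j(a/k)$ is a product of $b$ evolutions. The $p$-th lasts a time $2^p/k$ and is controlled by bit $p$ of $a$. To apply it:
\begin{enumerate}
\item Copy that bit with CNOT gates to one work qubit at every site of $A_j$. This takes depth $O(L)$.
\item Simulate $\pm\sum_u\ket1\bra1_u\otimes h_u$, where the sum runs over the terms of the exponential and the projector acts on the copy at $u$. This is again a finite-range Hamiltonian on $A_j$.
\item Undo the copies.
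\end{enumerate}
The times add up to less than $2T$. Using error $\delta/(2b)$ in each simulation, the isometry $W_jJ_j$ is implemented to error $\delta$ in depth $bL\polylog(bL/\delta)$.

\section{Error formula}\label{app:err}

We prove Lemma~\ref{lem:block}, dropping the index $j$ from $V,F,D$. Choose $C_0$ large enough that $L\ge4r$ and $T\ge1$.

\emph{Truncation.} We have $V'=i(e^{-itF}H_je^{itF})V$. Differentiating $V^\dagger DV$ gives
\[
\|[D,V(t)]\|\le\int_0^t\|[D,e^{-isF}H_je^{isF}]\|\,ds .
\]
Only the $O(L^d)$ terms of $D$ that meet $A_j$ contribute. Each is some $h_u$ with $u$ farther than $L/2-r$ from $B_j$. Since $vT=L/4$, Eq.~\eqref{eq:LR} shows that for $0\le t\le T$,
\begin{equation}\label{eq:trunc}
\|[D,V(t)]\|=O(L^{2d+1}e^{-\mu L/4}).
\end{equation}
This is at most $\eta/4$ if $C_0$ is large enough.

\emph{Energy balance.} Since $-iV'=-FV+V(F+H_j)$, we have
\[
-iV'+G_{j-1}V-VG_j=[D,V].
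\]
Therefore $f(t)=\sin(\pi t/T)V(t)$ satisfies
\begin{multline}\label{eq:balance}
-if'+G_{j-1}f-fG_j\\
=-\frac{i\pi}T\cos\frac{\pi t}T\,V+\sin\frac{\pi t}T\,[D,V].
\end{multline}

\emph{The clock.} First suppose that the three steps are exact. Define
\begin{align*}
\Gamma&=\sqrt{2/M}\sum_a\ket a\otimes f(a/k),\\
\Gamma_c&=\sqrt{2/M}\sum_a\cos(\pi a/M)\ket a\otimes V(a/k).
\end{align*}
Steps 1 and 2 implement $\Gamma$. Both maps are isometries, and $\Gamma^\dagger\Gamma_c=0$ because $\sum_a\sin(2\pi a/M)=0$.

Before step 3, the reading is the operator $\hat x=k(\tau-\tau^\dagger)/2i$, where $\tau\ket a=\ket{a-1\bmod M}$. It acts on $\Gamma$ as $-i$ times a central difference. We have $\|f'''\|\le\beta^3$ with
\[
\beta=\pi/T+2\|F\|+\|H_j\|=O(L^d),
\]
so Taylor's theorem gives
\[
\Big\|\frac k2\big[f(t+\tfrac1k)-f(t-\tfrac1k)\big]-f'(t)\Big\|\le\frac{\beta^3}{6k^2}.
\]
This is the finite-difference error that also appears in EVA.

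The cyclic shift causes no error at $a=M-1$, since $f(T)=f(0)=0$. At $a=0$ it uses $f(T-1/k)$ in place of $f(-1/k)$. This changes the difference quotient by at most $k\sin(\pi/M)\le\pi/T$.

Combining these facts with~\eqref{eq:trunc} and~\eqref{eq:balance},
\[
(\hat x+G_{j-1})\Gamma-\Gamma G_j=-\frac{i\pi}T\Gamma_c+\Delta,
\]
where
\[
\|\Delta\|\le\frac\eta4+\frac{\sqrt2\,\beta^3}{6k^2}+\sqrt{\frac2M}\,\frac\pi T .
\]
A choice $M=\mathrm{poly}(L/\eta)$ makes $\|\Delta\|\le\eta/2$. The left side of the identity has the same norm as $K_jJ_j$, and multiplying it by $\Gamma^\dagger$ gives $J_j^\dagger K_jJ_j$. Hence
\[
\|K_jJ_j\|\le\frac\pi T+\frac\eta2,\qquad\|J_j^\dagger K_jJ_j\|\le\frac\eta2 .
\]

\emph{Compilation.} These two norms depend on $W_j$ only through $W_jJ_j$. They involve only $x_j$, of norm at most $k$, and the $O(L^d)$ terms that meet $A_j$. An error $\delta$ in $W_jJ_j$ thus changes them by $O((k+L^d)\delta)$. A choice $\delta=1/\mathrm{poly}(L/\eta)$ makes this at most $\eta/2$, and Appendix~\ref{app:exp} gives the stated depth. \qed

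\section{Removing the bias}\label{app:bias}

We prove Theorem~\ref{thm:upper}(b). Take $\eta=p=L^{-2d-2}$, which Lemma~\ref{lem:block} allows for $L\ge L_0$. By~\eqref{eq:hat} and~\eqref{eq:S}, the local bias $b_j=J^\dagger\hat K_jJ$ is supported on $S_j$ and has norm at most $\eta$. We will occasionally set a region aside and measure a correction on it.

Give each block a coin qubit in the state $\sqrt{1-p}\ket0+\sqrt p\ket1$, and give each site a Bell pair. These states are prepared on site, and we include their preparation in the isometry $J'$ that appends all ancillas. Let $Z$ be the union of the sets $S_j$ whose coins show 1.

Before running $W$, apply the unitary $\Sigma$ that swaps each data qubit in $Z$ with the first half of its Bell pair. It is a product of commuting swaps, each controlled by $O(1)$ coins within distance $O(L)$. For an operator $O$ on the data,
\[
\mathcal E(O):=J'^\dagger\Sigma^\dagger O\Sigma J'=\mathbb E_Z\big[2^{-|Z|}\tr_Z(O)\otimes1_Z\big].
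\]
The map $\mathcal E$ increases neither supports nor norms. Also, $Z$ meets $S_j$ with probability $O(p)$. Hence the Hermitian operator
\[
C_j=H_j-\mathcal E(H_j+b_j)
\]
is supported on $S_j$ and has norm $O(pL^d)$.

Let $\Pi_j$ project onto the event that coin $j$ shows 1 and every other coin $i$ with $S_i\cap S_j\ne\emptyset$ shows 0. Its probability $p_j$ is at least $p/2$ for $L\ge L_0$. Put
\[
Y_j=p_j^{-1}\,\Pi_j\otimes C_j,
\]
where $C_j$ acts on the first halves of the Bell pairs in $S_j$. When $\Pi_j$ holds, these contain the original data.

For $i\ne j$ with $S_i\cap S_j\neq\emptyset$ we have $\Pi_i\Pi_j=0$. So the $Y_j$ commute, and each can be measured by rotating to the eigenbasis of $C_j$, controlled on $\Pi_j$. They act on qubits that $W$ does not touch. The new output
\[
X'=\Sigma^\dagger\Big(X+\sum_jY_j\Big)\Sigma
\]
defines a scheme of range $O(L)$. Its depth is bounded in terms of $L$ alone, because it consists of $O(1)$ stages of operations on disjoint sets of diameter $O(L)$.

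By~\eqref{eq:tele}, $X'-H=\sum_jK_j'$, where
\[
K'_j=\Sigma^\dagger(H_j+\hat K_j+Y_j)\Sigma-H_j .
\]
Each $K_j'$ is supported within distance $O(L)$ of $B_j$. Since $\Sigma$ does not touch the ancillas of $W$,
\[
J'^\dagger K_j'J'=\mathcal E(H_j+b_j)+C_j-H_j=0 .
\]
Thus $X'$ is exactly unbiased. Moreover,
\begin{align*}
\|K'_jJ'\|&\le\|(\Sigma^\dagger H_j\Sigma-H_j)J'\|+\kappa+\|C_j\|/\sqrt{p_j}\\
&=O(\sqrt p\,L^d)+\kappa=O(1/L).
\end{align*}

If $K_i'$ and $K'_j$ have disjoint supports, then
\[
J'^\dagger K_i'K_j'J'=(J'^\dagger K_i'J')(J'^\dagger K'_jJ')=0,
\]
because the ancillas are in a product state over sites. Only $O(m)$ pairs remain, so $\|(X'-H)J'\|^2=O(m/L^2)$. Equation~\eqref{eq:mse} now gives~\eqref{eq:main}. \qed

\section{Lower bound}\label{app:lower}

The idea is that a sum of commuting local terms cannot transport anything beyond a fixed distance, whereas $H$ can. We first prove a bound that holds for any Hamiltonian.

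Let $\rho$ be a product state that commutes with $H$, and put $\omega=J\rho J^\dagger$. For a set of sites $Q$, with complement $\bar Q$, define
\[
O^Q=\tr_{\bar Q}(\omega_{\bar Q}O),\qquad\|O\|_\rho=\|O\rho_Q^{1/2}\|_2 ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Tracing $[H,\rho]=0$ over $\bar Q$ gives $[H^Q,\rho_Q]=0$.

\begin{lemma}\label{lem:lower}
Take a family of disjoint sets $Q$. For each, choose a set $I$ with $I^{+2R}\subseteq Q$ and a unitary $\Theta$ on $I$ that commutes with $\rho$. Put $\Theta(t)=e^{itH^Q}\Theta e^{-itH^Q}$ and
\[
\xi_Q(t)=\inf_O\|\Theta(t)-O\|_\rho,
\]
where $O$ runs over the operators on $I^{+2R}$. Then, for $t>0$, every scheme of range $R$ satisfies
\[
\Var_\omega(X-H)\ge\sum_Q\frac{\xi_Q(t)^2}{4t^2}.
\]
\end{lemma}

\begin{proof}
Let $K_0=K-\tr(\omega K)$, and use the semi-inner product $\tr(\omega A^\dagger B)$. The map $O\mapsto O^Q$ is the orthogonal projection onto operators on $Q$. The operators $K_0^Q$ have mean zero and disjoint supports, so they are mutually orthogonal. Bessel's inequality, used as in H\'ajek's projection method~\cite{hajek}, gives
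\begin{gather*}
\Var_\omega(K)\ge\sum_Q\sigma_Q^2,\\
\sigma_Q=\|YJ-JH^Q\|_\rho,\qquad Y=X^Q-\tr(\omega K).
\end{gather*}
Here and below $J$ appends only the ancillas in $Q$.

Let $X_I$ be the sum of the $X_u$ with $u\in I^{+R}$. It is supported on $I^{+2R}\subseteq Q$ and commutes with $X$, so it commutes with $Y$. The difference $Y-X_I$ acts trivially on $I$. Therefore
\[
\Theta_X:=e^{itY}\Theta e^{-itY}=e^{itX_I}\Theta e^{-itX_I}
\]
is supported on $I^{+2R}$.

The norm $\|\cdot\|_\rho$ is unchanged by left multiplication by an isometry, and by right multiplication by a unitary that commutes with $\rho_Q$. Duhamel's formula thus shows that
\[
\Delta_\pm=e^{\pm itY}J-Je^{\pm itH^Q}
\]
obeys $\|\Delta_\pm\|_\rho\le t\sigma_Q$. Since
\[
\Theta_XJ-J\Theta(t)=e^{itY}\Theta\,\Delta_-+\Delta_+\Theta e^{-itH^Q},
\]
the operator $O=J^\dagger\Theta_XJ$ satisfies $\|\Theta(t)-O\|_\rho\le2t\sigma_Q$. Hence $\sigma_Q\ge\xi_Q(t)/2t$.
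\end{proof}

\emph{Application to the XY model.} Take $\lfloor\ell/(145R)\rfloor^d$ disjoint cubes $Q$ of side $145R$. Each has $q=(145R)^d$ sites. Let $I$ be the central cube of side $R$, and let $\Theta=\prod_{u\in I}\sigma_u^z$.

Let $\rho$ be the diagonal product state in which each qubit is in $\ket1$ with probability $1/(q+1)$. It is a function of the number of excitations, so it commutes with $H$ and $\Theta$. The operator $H^Q$ is the XY model on $Q$ with open boundaries.

In $\rho_Q$, the empty state $\ket\emptyset$ has weight $w_0=(1+1/q)^{-q}\ge1/e$. The state $\ket y$ with one excitation at $y$ has weight $w_0/q$. We have $\bra\emptyset\Theta(t)\ket\emptyset=1$ and $\bra y\Theta(t)\ket y=1-2\gamma_y$, where
\[
\gamma_y=\sum_{x\in I}|\bra xe^{-itH^Q}\ket y|^2 .
\]

Let $Q'=Q\setminus I^{+2R}$. If $O$ acts on $I^{+2R}$ and $y\in Q'$, then $\bra yO\ket y=\bra\emptyset O\ket\emptyset=:o$. Keeping only these diagonal entries, and using $|Q'|\le q$,
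\begin{align}
\|\Theta(t)-O\|_\rho^2&\ge\frac{w_0}q\sum_{y\in Q'}\big(|1-o|^2+|1-o-2\gamma_y|^2\big)\nonumber\\
&\ge\frac2{eq}\sum_{y\in Q'}\gamma_y^2\ge\frac2e\Big(\frac1q\sum_{y\in Q'}\gamma_y\Big)^2.\label{eq:leak}
\end{align}

The matrix $e^{-itH^Q}$ is symmetric. So the last sum equals the sum, over $x\in I$, of the probability that an excitation starting at $x$ is found in $Q'$. Take $t=ds$ with $s=6R$. Each coordinate of the excitation then evolves by $e^{-isA}$, where $A$ is the adjacency matrix of a path. The excitation is in $Q'$ whenever its first coordinate has moved by at least $3R$.

We bound this probability with two moments, as is also done for simulation depth in Ref.~\cite{shen}. On the infinite line, the wave function of the displacement $z$ has Fourier transform $e^{-2is\cos\theta}$. The mean squared moduli of its first two derivatives are
\[
\mathbb Ez^2=2s^2,\qquad\mathbb Ez^4=6s^4+2s^2 .
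\]
Since $9R^2=\mathbb Ez^2/8$, the Paley--Zygmund inequality gives
\[
\Pr[|z|\ge3R]\ge\Big(\frac78\Big)^2\frac{4s^4}{6s^4+2s^2}\ge\frac{49}{128}.
\]

On the finite path, the starting point has at least $72R$ sites on each side. The two Taylor series therefore agree up to order $72R$, and the wave functions differ in norm by at most
\[
2\sum_{j>72R}\frac{(12R)^j}{j!}\le2\sum_{j>72}2^{-j}<0.01 .
\]
The probability on the finite path is thus at least $(\sqrt{49/128}-0.01)^2>1/3$.

It follows that $\sum_{y\in Q'}\gamma_y\ge R^d/3$, and~\eqref{eq:leak} gives $\xi_Q(t)^2\ge2/(9e\cdot145^{2d})$. There are at least $n/(290R)^d$ cubes, and $t=6dR$. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:varK}
\Var_\omega(X-H)\ge c\,\frac n{R^{d+2}} .
\end{equation}

\emph{Proof of Theorem~\ref{thm:lower}(a).} Diagonalize $\rho$ and $H$ together. On an eigenstate $\ket E$ we have $KJ\ket E=(X-E)J\ket E$. Hence $\tr(\omega K^2)$ is an average of the mean squared errors of the eigenstates. It is at least $\Var_\omega(K)$, so~\eqref{eq:varK} applies to one of them.

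\emph{Proof of Theorem~\ref{thm:lower}(b).} Write $K^{(i)}=X^{(i)}-H$ for the $i$-th scheme, and let $\bar B$ be the average of the operators $J^\dagger K^{(i)}J$. The bias assumption means that $\|\bar B\|\le\epsilon$. By independence, with $E=\tr\rho H$,
\begin{align*}
N\Var(\bar X)={}&\Var_\rho(H)+\frac1N\sum_i\Var_\omega(K^{(i)})\\
&+2\,\mathrm{Re}\tr[\rho(H-E)\bar B].
\end{align*}
Equation~\eqref{eq:varK} bounds each term of the sum, and the last term is at least $-2n\epsilon$. \qed

\end{document}
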